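# Causal Least Squares Shadowing: Convergent Sensitivity Analysis of a Modified Kuramoto-Sivashinsky Equation with Weak Boundary Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Blonigan and Wang applied least squares shadowing (LSS) to a modified Kuramoto-Sivashinsky (K-S) equation with a convection parameter $c$. Their gradients were accurate for some values of $c$ and appeared to converge to wrong limits for others. We introduce a causal version of LSS and prove that it converges to the exact gradient, for the partial differential equation itself, at every domain length and every $c$. We require a bounded random perturbation of the two boundary values at one end. Its amplitude may be any sufficiently small positive number outside a discrete set. No hyperbolicity, ergodicity or differentiability of the averages is assumed. The method uses one trajectory and first derivatives only, and its error after time $T$ is $O(\sqrt{\log T/T})$. The case of exactly zero noise is not covered.

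**Keywords:** Sensitivity Analysis, Kuramoto-Sivashinsky Equation, Shadowing, Linear Response

## 1. Introduction

Design, data assimilation and uncertainty quantification all need derivatives of long time averages with respect to parameters. In a chaotic system the usual tangent and adjoint solutions grow exponentially, and the derivatives computed from them diverge [1]. The K-S equation, a model of phase turbulence and flame fronts [2, 3], is a standard test for methods that try to avoid this growth.

The LSS method [4, 5] replaces the growing tangent solution by one of least norm. Blonigan and Wang [6] tested it on the K-S equation with an added convection speed $c$, clamped ends and length $L=128$. They found good or slightly biased gradients for $0\le c\le1.2$, and wrong gradients in the convection dominated regime $1.2<c\le1.8$. Using a sawtooth map, they showed that shadow trajectories can have atypical statistics.

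This defect is now understood for hyperbolic systems [7, 8]. The fast response and space-split algorithms [9, 10] remove it by evaluating Ruelle's formula [11] with second order tangent equations. Their proofs need uniform hyperbolicity, which is not known for the chaotic K-S equation. The study [12] of the modified K-S equation omits one term of Ruelle's formula and is numerical.

A second approach adds noise and uses likelihood ratios [13]. Fang and Giles [14] and Ni [15] damp the tangent equation and compensate with a likelihood ratio term. These methods are the closest to ours. They treat finite-dimensional diffusions with noise in every direction, and in [15] the infinite time limit is formal.

For stochastic PDEs, the idea of cancelling a tangent vector by a regularized least squares variation of the noise is due to Hairer and Mattingly [16]. Hairer and Majda [17] deduce linear response from a spectral gap. Exponential mixing is known for the periodic K-S equation with enough directly forced Fourier modes [18]. For bounded degenerate or boundary noise, the mixing theorems of [19, 20, 21] require a globally stable equilibrium or global controllability to a point. Neither is available for a chaotic equation under weak noise.

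We study

$$
\begin{gathered}
u_t=-(u+c)u_x-u_{xx}-u_{xxxx},\qquad 0<x<L,\\
\big(u(0,t),\,u_x(0,t)\big)=b(t),\qquad u(L,t)=u_x(L,t)=0 .
\end{gathered}\tag{1}
$$

For $b=0$ this is the problem of [6]. We take $b$ random and arbitrarily small, and leave the equation in the interior unchanged. The objective is any smooth function $J:L^2(0,L)\to\mathbb R$, for example $\bar u=L^{-1}\int u\,dx$ or $\overline{u^2}$. We prove that the long time averages of $J$ are differentiable in $c$, and that a modified LSS method converges to their derivatives. The result holds in all the regimes of [6], including the one where LSS failed. We know of no earlier convergence proof for a tangent or shadowing method that covers the chaotic range of this equation.

Section 2 describes the noise and the properties of (1) that we need. Section 3 presents the method. Section 4 states and proves the convergence theorem and discusses the sources of error. Section 5 concludes.

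## 2. The Modified Kuramoto-Sivashinsky Equation

### 2.1 Boundary Conditions

Write $H=L^2(0,L)$, with norm $\|\cdot\|$, and $V=H_0^2(0,L)$. Fix $L>0$ and a compact interval $I$ of values of $c$.

Choose a nonzero $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$. Let $\psi_1,\psi_2,\dots$ enumerate the pulses $\chi(2^nt-l)\,(1,0)$ and $\chi(2^nt-l)\,(0,1)$, for integers $n\ge0$ and $0\le l<2^n$. A continuous function $(0,1)\to\mathbb R^2$ that is orthogonal to every $\psi_j$ is zero. Otherwise one of its components would have a strict sign on some dyadic interval.

Time is divided into windows $[k,k+1]$. On window $k$ we set

$$
b(k+t)=\sigma\sum_{j=1}^N\xi_{k,j}\,\psi_j(t).\tag{2}
$$

The $\xi_{k,j}$ are independent, with density proportional to $\exp(-1/(1-\xi^2))$ on $(-1,1)$. Let $p$ be the density of $\xi_k\in\mathbb R^N$. Its score $s=\nabla\log p$ has components $-2\xi_j/(1-\xi_j^2)^2$. These are independent and centered, and all their moments are finite. Denote their variance by $s_*^2$. Let $\mathcal F_k$ be generated by $\xi_0,\dots,\xi_{k-1}$.

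Consider the solution of (1) on $[0,1]$ with initial value $u$ and $b=\sum_{j\le N}z_j\psi_j$. Let $F(u,z,c)$ be its final value, and let $\Phi(u,z,c)$ be the integral of $J$ along it. The states $u_k=u(\cdot,k)$ and the window averages $\Phi_k$ satisfy

$$
u_{k+1}=F(u_k,\sigma\xi_k,c),\qquad \Phi_k=\Phi(u_k,\sigma\xi_k,c).
$$

We write $S_t$ for the semiflow with $b=0$, and $Z_\sigma=[-\sigma,\sigma]^N$.

### 2.2 A Trapping Set

We use the following facts about equations $y_t+\mathcal Ay=\mathcal N$, with $\mathcal A$ sectorial on a space $X$ [22, Sections 3.3 and 3.4]. Suppose $\mathcal N$ is a smooth $X$-valued function of time, parameters and $y\in X^\alpha$, with $\alpha<1$, and is bounded on bounded sets. Then solutions are unique, depend smoothly on data and parameters, and exist as long as they stay bounded in $X^\alpha$. If $\mathcal N$ is analytic, they are analytic in $t>0$.

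**Lemma 1.** *The maps $F$ and $\Phi$ are smooth on $H\times\mathbb R^N\times\mathbb R$, and $D_uF$ is a compact operator. There is a compact set $K\subset H$, independent of $N$, with the following properties for $c\in I$.*

1. *Suppose that on each window $b$ is smooth, is compactly supported inside the window, and has $\|b\|_{C^1}\le1$. Then $u_k\in K$ implies $u_{k+1}\in K$, and $u_k$ enters $K$ within a time depending only on $\|u_0\|$.*
2. *$S_tK\subset K$ for all $t\ge1$.*

*Proof.* We use the background function method of [23]. Let $\ell(\cdot,t)$ be the cubic polynomial with the boundary values in (1), and let $a\in C_c^\infty(0,L)$. Then $y=u-a-\ell$ satisfies

$$
y_t+\mathcal Ay=-y_{xx}-cy_x-\tfrac12(y^2)_x-\big((a+\ell)y\big)_x+\Theta ,
$$

where $\mathcal A=\partial_x^4$ with clamped ends, and $\Theta$ is smooth and independent of $y$. Since $|\langle y^2,\varphi_x\rangle|\le C\|y\|^2\|\varphi\|_V$, the right side is a continuous polynomial map from $H$ to the dual space $V'$. The facts above therefore apply with $X=V'$ and $X^{1/2}=H$. Moreover,

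$$
\tfrac12\tfrac{d}{dt}\|y\|^2=-\|y_{xx}\|^2+\|y_x\|^2-\tfrac12\int(a+\ell)_x\,y^2\,dx+\langle\Theta,y\rangle .
$$

With $\|y_x\|^2\le\frac14\|y_{xx}\|^2+\|y\|^2$, this gives global existence, and hence smoothness of $F$ and $\Phi$.

Let $\ell_*$ bound $|\ell_x|$ for all $\|b\|_{C^1}\le1$, and put $a_0=\ell_*+2$. Take $a=2a_0(x-L/2)\chi_\delta$, where the cutoff $\chi_\delta\in C_c^\infty(0,L)$ has values in $[0,1]$, equals $1$ on $[\delta,L-\delta]$, and satisfies $|\chi_\delta'|\le2/\delta$. Then $a'=2a_0$ on $[\delta,L-\delta]$, and $a'\ge-2a_0L/\delta$ on the two remaining strips. The clamped conditions bound the integral of $y^2$ over those strips by $\delta^4\|y_{xx}\|^2/12$. For small $\delta$ it follows that

$$
-\tfrac12\int a'y^2\,dx\le-a_0\|y\|^2+\tfrac14\|y_{xx}\|^2 .
$$

Hence $\frac{d}{dt}\|y\|^2\le-\|y\|^2+R^2$, where $R$ bounds $\|\Theta\|$ for all $c\in I$ and $\|b\|_{C^1}\le 1$. The ball $\mathcal B=\{\|u-a\|\le R+1\}$ is therefore absorbing and invariant at integer times. When $b=0$ it is invariant at all times.

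Duhamel's formula and the bound $\|\mathcal A^{1/4}e^{-t\mathcal A}\|_{V'\to H}\le Ct^{-3/4}$ show that all time-one images of $\mathcal B$ lie in one bounded subset of $\{y\in H:\mathcal A^{1/4}y\in H\}$. This space is compactly embedded in $H$. Let $K\subset\mathcal B$ be the closure of the set of these images. Properties 1 and 2 follow. The same estimate for the linearized equation shows that $D_uF$ is compact. ∎

From now on $u_0\in K$, which amounts to discarding a finite initial transient.

### 2.3 Control from the Boundary

The next lemma replaces hyperbolicity. Boundary controllability of the K-S equation by these two controls was established with Carleman estimates in [24]. We give a short direct proof of the form that we need.

**Lemma 2.** *For every $u\in H$ and every $c$, the vectors $B_j=\partial_{z_j}F(u,0,c)$, $j\ge1$, span a dense subspace of $H$.*

*Proof.* Let $w_1$ be orthogonal to all $B_j$, and write $u(t)=S_tu$. Solve the adjoint equation backward in time with clamped ends:

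$$
w_t=w_{xxxx}+w_{xx}-(u+c)w_x,\qquad w(1)=w_1 .
$$

The solution $u$ is analytic in $t>0$ with values in $H$. Solving its equation for the fourth derivative shows that it is analytic with values in $V$, and then in $H^4$. The same argument applies to $w$ on $(0,1)$.

The derivative $v=\partial_{z_j}u$ solves $v_t=-v_{xxxx}-v_{xx}-((u+c)v)_x$, has boundary data $\psi_j$ at $x=0$, and vanishes for small $t$. Integration by parts in $\frac d{dt}\langle v,w\rangle$ gives

$$
0=\langle B_j,w_1\rangle=\int_0^1\psi_j(t)\cdot\big(-w_{xxx}(0,t),\,w_{xx}(0,t)\big)\,dt .
$$

Thus $w,w_x,w_{xx},w_{xxx}$ all vanish at $x=0$ for $0<t<1$.

Fix $t_0\in(0,1)$. Extend $u$ and $w$ holomorphically, with values in $H^4$, to a neighborhood of a complex disc $|t-t_0|\le\eta_0$. Put $\zeta=w_{xxxx}$, and let $\partial^{-1}$ denote integration from $x=0$. The adjoint equation becomes

$$
\zeta=\partial^{-4}\zeta_t-\partial^{-2}\zeta+(u+c)\,\partial^{-3}\zeta .
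$$

Define $\omega(x,\eta)=\max_{|t-t_0|\le\eta}\int_0^x|\zeta(x',t)|\,dx'$. Cauchy's estimate for $\zeta_t$ in $L^1(0,x)$ yields

$$
\omega(x,\eta)\le\frac{C}{\eta'-\eta}\int_0^x\!\!\int_0^{x'}\omega(x'',\eta')\,dx''dx',\qquad 0\le\eta<\eta'\le\eta_0 .
$$

Iterating $n$ times with steps $\eta_0/n$ gives

$$
\omega(L,0)\le\frac{(Cn/\eta_0)^nL^{2n}}{(2n)!}\,\omega(L,\eta_0)\longrightarrow0 .
$$

So $w(t_0)=0$. Letting $t_0\to1$ gives $w_1=0$. ∎

## 3. The Causal Least Squares Shadowing Method

LSS keeps the tangent solution small by choosing its initial value and a time dilation, using the whole trajectory. We instead choose its boundary values, one window at a time, before the noise in that window is drawn. Because the choice does not depend on that noise, its effect on the statistics can be computed exactly.

### 3.1 The Least Squares Problem

Let $A=D_uF$, $B=D_zF$ and $f=\partial_cF$, all evaluated at $(u,0,c)$. They describe the linearization about a noise-free forecast from $u$. Given a tangent vector $v$ and a weight $\beta>0$, solve

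$$
\min_{h\in\mathbb R^N}\ \|Av+Bh+f\|^2+\beta|h|^2 .\tag{3}
$$

The minimizer is $h=h^0-\Gamma v$, where

$$
\Gamma(u,c)=(\beta+B^*B)^{-1}B^*A,\qquad h^0(u,c)=-(\beta+B^*B)^{-1}B^*f .
$$

Compare the regularized inverses used in [16, 19].

**Lemma 3.** *There is $N_0$ such that $\|A-B\Gamma\|\le\frac14$ on $K\times I$ whenever $N\ge N_0$ and $\beta\le1/N_0$.*

*Proof.* Put

$$
e_{N,\beta}(u,c)=\sup_{\|v\|\le1}\min_h\big(\|Av+Bh\|^2+\beta|h|^2\big)=\|\beta A^*(\beta+BB^*)^{-1}A\| .
$$

This function is continuous in $(u,c)$ and bounds $\|A-B\Gamma\|^2$. It does not increase when $N$ increases or $\beta$ decreases.

Fix $(u,c)$ and $\varepsilon>0$. Since $A$ is compact, Lemma 2 gives finitely many finite sequences $h^{(i)}$ such that every $Av$ with $\|v\|\le1$ is within $\varepsilon$ of some $-Bh^{(i)}$. For large $N$ we then have $e_{N,\beta}\le\varepsilon^2+\beta\max_i|h^{(i)}|^2$. Thus $e_{N,1/N}\to0$ pointwise. By Dini's theorem the convergence is uniform on $K\times I$. ∎

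Fix such $N$ and $\beta$, and let $\kappa=1+\max_{K\times I}\|\Gamma\|$. Choose $\rho>0$ so that $z\in Z_\rho$ gives $\|b\|_{C^1}\le1$. By compactness there is $\sigma_0\in(0,\rho/2]$ such that

$$
Q(u,z,c):=D_uF(u,z,c)-D_zF(u,z,c)\,\Gamma(u,c)\quad\text{satisfies}\quad\|Q\|\le\tfrac13\tag{4}
$$

on $K\times Z_{\sigma_0}\times I$. Taylor's formula then gives $\delta_0>0$, with $\kappa\delta_0\le\rho/2$, such that

$$
\big\|F\big(u',\,z-\Gamma(u,c)(u'-u),\,c\big)-F(u,z,c)\big\|\le\tfrac12\|u'-u\|\tag{5}
$$

for $u,u'\in K$ with $\|u'-u\|\le\delta_0$, $z\in Z_{\sigma_0}$ and $c\in I$. The shifted input in (5) lies in $Z_\rho$, so its image lies in $K$. None of these choices depends on $\sigma$ or $J$.

### 3.2 The Algorithm

Let $0<\sigma\le\sigma_0$ and $v_0=0$. On window $k$, do the following.

1. Solve (3) with $u=u_k$ and $v=v_k$. Call the minimizer $h_k$.
2. Draw $\xi_k$ and advance (1) with the boundary data (2).
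3. Along this solution, advance $v_k$ to $v_{k+1}$ by the tangent equation
$$
v_t=-((u+c)v)_x-v_{xx}-v_{xxxx}-u_x ,
$$
with boundary data $\sum_jh_{k,j}\psi_j(t-k)$ at $x=0$ and zero data at $x=L$.
4. Record $\Phi_k$, together with
$$
\dot\Phi_k=\int_k^{k+1}DJ(u)\,v\,dt,\qquad m_k=\sigma^{-1}h_k\cdot s(\xi_k).
$$

For integers $1\le W\le n$, the computed gradient is

$$
G_{n,W}=\frac1n\sum_{k=W}^{W+n-1}\Big[\dot\Phi_k+m_k\sum_{l=k}^{k+W}(\Phi_l-\bar\Phi)\Big],\qquad
\bar\Phi=\frac1n\sum_{k=W}^{W+n-1}\Phi_k .\tag{6}
$$

It uses a trajectory of length $T=n+2W$. Each window costs two nonlinear solves, $N+2$ linear solves and one $N\times N$ linear system.

Step 3 can be written as

$$
v_{k+1}=Q\,v_k+\tilde f,\qquad \tilde f=\partial_cF+D_zF\,h^0,\tag{7}
$$

with the derivatives of $F$ evaluated at $(u_k,\sigma\xi_k,c)$. By (4), there are constants $v_*$ and $h_*$ with $\|v_k\|\le v_*$ and $|h_k|\le h_*$. They are independent of $k$, $\sigma$, $c\in I$ and the noise. Since $h_k$ is $\mathcal F_k$-measurable, the $m_k$ are martingale differences, bounded in every $L^q$.

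The first term of (6) is the usual shadowing derivative. The second accounts for the change in probability of the boundary data that produce the shadow trajectory. The next identity makes this precise. It is the counterpart, for our control, of the formulas in [14, 15].

**Lemma 4.** *For fixed $u_0\in K$ and every $l\ge0$,*

$$
\frac d{dc}\,\mathbb E\Phi_l=\mathbb E\Big[\dot\Phi_l+\Phi_l\sum_{k=0}^lm_k\Big].\tag{8}
$$

*Proof.* Regard $\Phi_l$ as a smooth function of $c$ and of $z_k=\sigma\xi_k$, $k\le l$. The chain rule gives

$$
\dot\Phi_l=\partial_c\Phi_l+\sum_{k\le l}h_k\cdot\nabla_{z_k}\Phi_l .
$$

The vector $h_k$ does not depend on $\xi_k$, and $p$ is smooth with compact support. Integration by parts in $\xi_k$ therefore gives $\mathbb E[h_k\cdot\nabla_{z_k}\Phi_l]=-\mathbb E[\Phi_lm_k]$. Taking expectations proves (8). ∎

## 4. Results

Weak bounded noise need not merge distinct attractors. The theorem therefore allows several statistical states. The method finds the gradient for the state that the trajectory actually reaches.

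**Theorem.** *Let $L>0$ and a compact interval $I$ be given, and choose $N,\beta,\sigma_0$ as in Section 3.1. For every $c_0$ in the interior of $I$ there is a set $\mathcal E\subset(0,\sigma_0)$, with no accumulation point except possibly $0$, with the following property.*

*For each $\sigma\in(0,\sigma_0)\setminus\mathcal E$ there are an open interval $I'\ni c_0$ and disjoint compact sets $U_1,\dots,U_r\subset K$ such that, for all $c\in I'$, $u_0\in K$ and smooth $J$:*

**(a)** *The chain $(u_k)$ has exactly $r$ ergodic stationary measures $\mu_i^c$, one in each $U_i$. Almost surely it enters some $U_\iota$ and stays there, and*

$$
\frac1T\int_0^TJ(u)\,dt\longrightarrow\langle J\rangle_\iota(c),\qquad\text{where}\quad\langle J\rangle_i(c)=\int\mathbb E\,\Phi(u,\sigma\xi,c)\,\mu_i^c(du).
$$

**(b)** *Each $\langle J\rangle_i$ is continuously differentiable on $I'$.*

**(c)** *For each $q\ge2$ there are $C,\gamma>0$, independent of $c,u_0,n,W$, such that*

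$$
\Big\|G_{n,W}-\frac{d\langle J\rangle_\iota}{dc}\Big\|_{L^q}\le C\Big(\sqrt{W/n}+e^{-\gamma W}\Big).
$$

*With $W=\lceil(\log n)/(2\gamma)\rceil$ the error is $O(\sqrt{\log n/n})$. With $W=\lceil(\log n)^2\rceil$, which involves no unknown constant, $G_{n,W}$ converges almost surely to the gradient.*

**(d)** *Let $\mathcal V_i=\lim_n n\operatorname{Var}\big(n^{-1}\sum_{k<n}\Phi_k\big)$ in the state $\mu_i^c$. If $W/\log n\to\infty$ and $W/n\to0$, then*

$$
\limsup_{n\to\infty}\ \frac nW\,\mathbb E\Big|G_{n,W}-\frac{d\langle J\rangle_\iota}{dc}\Big|^2\le\frac{s_*^2h_*^2}{\sigma^2}\max_i\mathcal V_i .
$$

*If the stationary measure at $(c_0,\sigma)$ is unique, then $\sigma\notin\mathcal E$.*

In the proof, $C$ and $\theta\in(0,1)$ denote constants that may change from line to line and may depend on $\sigma$.

### 4.1 Shadowing for the Modified Kuramoto-Sivashinsky Equation

The classical shadowing lemma requires hyperbolicity. With a small boundary input, shadowing holds on all of $K$. The statement is deterministic.

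**Lemma 5.** *Let $c\in I$ and $0<2\varepsilon\le\delta_0$. Suppose $\hat u_k\in K$ and $z_k\in Z_{\sigma_0}$ satisfy $\|\hat u_{k+1}-F(\hat u_k,z_k,c)\|\le\varepsilon$. Then there is an exact trajectory $u_{k+1}=F(u_k,z_k',c)$ in $K$, with $u_0=\hat u_0$, such that for all $k$*

$$
\|u_k-\hat u_k\|\le2\varepsilon,\qquad|z_k'-z_k|\le2\kappa\varepsilon .
$$

*Proof.* Take $z_k'=z_k-\Gamma(\hat u_k,c)(u_k-\hat u_k)$. By (5), $\|u_{k+1}-\hat u_{k+1}\|\le\frac12\|u_k-\hat u_k\|+\varepsilon$, and the claim follows by induction. ∎

### 4.2 Ergodicity

Let $P\varphi(u)=\mathbb E\,\varphi(F(u,\sigma\xi,c))$. Call a nonempty closed set $E\subset K$ *invariant* for $(c,\sigma)$ if $F(E,Z_\sigma,c)\subset E$. Call it *minimal* if it has no proper invariant subset. By compactness, every invariant set contains a minimal set and carries a stationary measure. Distinct minimal sets are disjoint.

**Lemma 6.** *Let $c\in I$ and $0<\sigma\le\sigma_0$. For Lipschitz $\varphi$ on $K$,*

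$$
\operatorname{Lip}(P\varphi)\le\tfrac12\operatorname{Lip}\varphi+C_0\sigma^{-1}\|\varphi\|_\infty ,\tag{9}
$$

*with $C_0$ independent of $c$ and $\sigma$. There is a finite rank projection $\Pi$ with $\|P^n-\Pi\|\le C\theta^n$ in the Lipschitz operator norm. The number $r(c,\sigma)$ of minimal sets is finite and nonincreasing in $\sigma$.*

*Proof.* Suppose $\|u'-u\|\le\delta_0$, and put $h=-\Gamma(u,c)(u'-u)$. A translation of the integration variable gives

$$
P\varphi(u')=\int\varphi\big(F(u',\sigma\xi+h,c)\big)\,p(\xi+h/\sigma)\,d\xi .
$$

Replacing $p(\xi+h/\sigma)$ by $p(\xi)$ changes this by at most $\|\varphi\|_\infty\|\nabla p\|_{L^1}|h|/\sigma$. By (5), the resulting integral is within $\frac12\operatorname{Lip}\varphi\,\|u'-u\|$ of $P\varphi(u)$. For $\|u'-u\|>\delta_0$, use $|P\varphi(u')-P\varphi(u)|\le2\|\varphi\|_\infty$. This proves (9).

The operator $P$ does not increase the supremum norm, and the Lipschitz unit ball is compact in $C(K)$. The Ionescu Tulcea–Marinescu theorem [25] therefore applies to (9). It states that $P$ has finitely many eigenvalues of modulus one, each semisimple and of finite multiplicity, and that the rest of its spectrum lies in a smaller disc.

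We show that the only such eigenvalue is $1$. Let $P\varphi=\lambda\varphi$ with $|\lambda|=1$ and $\varphi\ne0$, and let $E$ be the set where $|\varphi|$ is largest. Since $p>0$ inside the cube, equality in the triangle inequality gives

$$
\varphi(F(u,z,c))=\lambda\varphi(u)\qquad(u\in E,\ z\in Z_\sigma).
$$

In particular $E$ is invariant. Fix $u\in E$ and put $\hat u_k=S_{1+k+k/n}\,u$, which lies in $K$ by Lemma 1. This sequence satisfies the hypothesis of Lemma 5 with $z_k=0$ and

$$
\varepsilon_n=n^{-1}+\max_{u'\in K}\|S_{1/n}u'-u'\|\longrightarrow0 .
$$

For large $n$ its shadow $(u_k)$ has inputs in $Z_\sigma$, so $\varphi(u_n)=\lambda^n\varphi(\hat u_0)$. On the other hand $\hat u_n=S_1^{\,n+1}\hat u_0$, so $\varphi(\hat u_n)=\lambda^{n+1}\varphi(\hat u_0)$. Therefore

$$
|\lambda-1|\,\|\varphi\|_\infty\le2\varepsilon_n\operatorname{Lip}\varphi\longrightarrow0 ,
$$

and $\lambda=1$. This gives the convergence of $P^n$ to $\Pi$.

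Given distinct minimal sets $M_1,\dots,M_r$, choose Lipschitz functions $\varphi_i$ equal to $\delta_{ij}$ on $M_j$. The functions $\Pi\varphi_i$ have the same values on these sets, so $r\le\operatorname{rank}\Pi$. Finally, if $\sigma'>\sigma$, each minimal set for $\sigma'$ contains one for $\sigma$. ∎

We will also use the following maximum principle. If $\varphi$ is real and $E$ is invariant, the points of $E$ where $\Pi\varphi$ attains its maximum over $E$ form an invariant set, because $P\Pi\varphi=\Pi\varphi$. This maximum is therefore attained on a minimal subset of $E$. The same holds for the minimum, and $\Pi\varphi$ is constant on each minimal set.

Define

$$
\mathcal E=\{\sigma\in(0,\sigma_0):\ r(c_0,\sigma')<r(c_0,\sigma)\ \text{ for all }\sigma'\in(\sigma,\sigma_0]\}.
$$

By Lemma 6, $\mathcal E\cap[\sigma_1,\sigma_0)$ is finite for every $\sigma_1>0$. If the stationary measure is unique, then $r(c_0,\sigma)=1$, so $\sigma\notin\mathcal E$.

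Comparing nested input ranges is a device from finite-dimensional control theory [26]; see also [27] for random diffeomorphisms with bounded noise. Here it is combined with (5), which trades a change of $c$ for a small increase of $\sigma$.

**Lemma 7.** *Let $\sigma\notin\mathcal E$ and $r=r(c_0,\sigma)$. There are an open interval $I'\ni c_0$ and disjoint sets $U_1,\dots,U_r$ that are invariant for all $(c,\sigma)$ with $c\in I'$. Each $U_i$ carries a unique stationary measure $\mu_i^c$. Uniformly in $c\in I'$, for real Lipschitz $\varphi$ on $U_i$,*

$$
\sup_{U_i}|P_c^k\varphi-\mu_i^c(\varphi)|+\operatorname{Lip}_{U_i}(P_c^k\varphi)\le C\theta^k\operatorname{Lip}_{U_i}\varphi .\tag{10}
$$

*The time $\tau$ of entry into $\bigcup U_i$ satisfies $\mathbb P(\tau>k)\le C\theta^k$, uniformly in $u_0\in K$ and $c\in I'$.*

*Proof.* Choose $\sigma'>\sigma$ with $r(c_0,\sigma')=r$, and let $M_1',\dots,M_r'$ be the minimal sets for $(c_0,\sigma')$. By counting, each $M_i'$ contains exactly one minimal set $M_i$ for $(c_0,\sigma)$, and there are no others.

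Take $\varepsilon>0$ so small that $2\varepsilon\le\delta_0$, $2\kappa\varepsilon\le\sigma'-\sigma$, and the sets

$$
U_i=\{u\in K:\operatorname{dist}(u,M_i')\le2\varepsilon\}
$$

are disjoint. Take $I'$ so small that $\|F(u,z,c)-F(u,z,c_0)\|\le\varepsilon$ on $K\times Z_\sigma\times I'$.

Given $u\in U_i$ and $z\in Z_\sigma$, let $u'\in M_i'$ be a point nearest to $u$. The input $z-\Gamma(u,c_0)(u'-u)$ lies in $Z_{\sigma'}$, so at parameter $c_0$ it sends $u'$ into $M_i'$. By (5), that image is within $2\varepsilon$ of $F(u,z,c)$. Hence $U_i$ is invariant.

Fix $U=U_i$, and write $\operatorname{Lip}$ and $\operatorname{osc}$ for the Lipschitz constant and the oscillation on $U$. A real function on $U$ extends to $K$ with the same Lipschitz constant and the same upper and lower bounds. Iterating (9) thus gives

$$
\operatorname{Lip}(P_c^n\varphi)\le2^{-n}\operatorname{Lip}\varphi+2C_0\sigma^{-1}\operatorname{osc}\varphi .
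$$

At $c_0$ the set $U$ contains only one minimal set, so $\Pi\varphi$ is constant on $U$ by the maximum principle. Since $F$ is Lipschitz on compact sets, Lemma 6 gives

$$
\operatorname{osc}(P_c^n\varphi)\le\big(C\theta^n+C_n|c-c_0|\big)\operatorname{Lip}\varphi .
$$

Apply the first inequality to $P_c^n\varphi$ and combine it with the second, in the manner of [28]:

$$
\operatorname{Lip}(P_c^{2n}\varphi)\le C\big(2^{-n}+\theta^n+C_n|c-c_0|\big)\operatorname{Lip}\varphi .
$$

Choose $n$ large, and then shrink $I'$, so that the factor is at most $\frac12$. Then $\operatorname{Lip}(P_c^k\varphi)$ decays exponentially. Integrating against any stationary measure on $U$ gives (10) and uniqueness.

Finally let $\varphi=\operatorname{dist}(\cdot,\bigcup M_i)$. At $c_0$ the maximum principle gives $\Pi\varphi=0$, so $P_{c_0}^{n}\varphi\le\varepsilon/2$ on $K$ for some $n$. After shrinking $I'$ again, $P_c^n\varphi\le\varepsilon$. By Markov's inequality, the chain enters $\bigcup U_i$ within $n$ steps with probability at least $\frac12$, from any starting point. This proves the bound on $\tau$. ∎

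Every stationary measure is carried by $K$, by Lemma 1, and hence by $\bigcup U_i$. The ergodic ones are therefore exactly the $\mu_i^c$.

### 4.3 Least Squares Shadowing Sensitivity Analysis

Fix $U=U_i$ and drop the index $i$. In this section the trajectory starts in $U$, and all bounds are uniform in $c\in I'$.

Let $\varphi_0(u)=\mathbb E\,\Phi(u,\sigma\xi,c)$. By (10), the function

$$
g=\sum_{k\ge0}\big(P^k\varphi_0-\langle J\rangle\big)
$$

is Lipschitz on $U$, with $\mu(g)=0$ and $g-Pg=\varphi_0-\langle J\rangle$. The variables

$$
d_k=\Phi_k-\langle J\rangle+g(u_{k+1})-g(u_k)
$$

are therefore bounded martingale differences, and

$$
\sum_{l=k}^{k'}\big(\Phi_l-\langle J\rangle\big)=g(u_k)-g(u_{k'+1})+\sum_{l=k}^{k'}d_l .\tag{11}
$$

The strong law for martingales, applied from the entry time $\tau$, completes the proof of **(a)**. Equation (11) also shows that $\mathcal V=\mathbb E_\mu d_0^2$.

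Put $Y_k=\dot\Phi_k+m_kd_k$.

**Lemma 8.** *There is a number $\Delta(c)$ such that $|\mathbb E[Y_{k+n}\mid\mathcal F_k]-\Delta(c)|\le C\theta^n$ whenever $u_k\in U$.*

*Proof.* The control $h_k$ is affine in $v_k$. Hence

$$
\mathbb E[Y_k\mid\mathcal F_k]=\alpha(u_k)+\langle\Lambda_0(u_k),v_k\rangle
$$

for bounded Lipschitz maps $\alpha:U\to\mathbb R$ and $\Lambda_0:U\to H$. With $F$, $Q$ and $\tilde f$ evaluated at $(u,\sigma\xi,c)$, define

$$
\Lambda_{l+1}(u)=\mathbb E\big[Q^*\Lambda_l(F)\big],\qquad\alpha_l(u)=\mathbb E\big\langle\Lambda_l(F),\tilde f\big\rangle .
$$

Induction using (7) gives

$$
\mathbb E[Y_{k+n}\mid\mathcal F_k]=P^n\alpha(u_k)+\sum_{l=0}^{n-1}P^{n-1-l}\alpha_l(u_k)+\langle\Lambda_n(u_k),v_k\rangle .
$$

By (4), $\Lambda_l$ and $\alpha_l$ are bounded by $C3^{-l}$. The recursion also gives $\operatorname{Lip}\alpha_l\le CR_1^l$ for some $R_1\ge2$.

Set $\Delta=\mu(\alpha)+\sum_{l\ge0}\mu(\alpha_l)$. With $\theta$ as in (10), choose $\nu\in(0,1)$ such that $R_1^\nu\theta^{1-\nu}<1$. Apply (10) to $\alpha$ and to the terms with $l\le\nu n$. Apply the bound $C3^{-l}$ to the remaining terms and to $\Lambda_n$. Since $\|v_k\|\le v_*$, the total error is exponentially small in $n$. ∎

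*Proof of* **(b)**. Fix $u_0\in U$, independent of $c$, and average (8) over $l<n$. Since $\mathbb Em_k=0$, we may subtract $\langle J\rangle$ from each $\Phi_l$ on the right side. Now use (11), together with $\mathbb E[m_kg(u_k)]=0$ and $\mathbb E[m_kd_l]=0$ for $l>k$:

$$
\frac d{dc}\,\frac1n\sum_{l<n}\mathbb E\Phi_l=\frac1n\sum_{k<n}\Big(\mathbb EY_k-\mathbb E[m_kg(u_n)]\Big).
$$

By (10),

$$
|\mathbb E[m_kg(u_n)]|=|\mathbb E[m_kP^{n-k-1}g(u_{k+1})]|\le C\theta^{n-k}.
$$

With Lemma 8, the derivative above is $\Delta(c)+O(1/n)$, uniformly on $I'$. The functions $n^{-1}\sum_{l<n}\mathbb E\Phi_l$ are smooth in $c$ and converge to $\langle J\rangle(c)$. Therefore $\langle J\rangle$ is $C^1$, and

$$
\frac{d\langle J\rangle}{dc}=\Delta(c).\qquad∎
$$

### 4.4 Sources of Error

We use Burkholder's inequality [29] in the following form. For martingale differences $X_k$ and $q\ge2$,

$$
\Big\|\sum X_k\Big\|_{L^q}\le C_q\Big(\sum\|X_k\|_{L^q}^2\Big)^{1/2}.
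$$

*Proof of* **(c)**. Conditionally on $\mathcal F_W$, the $L^q$ norm of $G_{n,W}$ is at most $CW$. The event $\{\tau>W\}$ thus contributes at most $CW\theta^{W/q}$ to the error.

Now condition on $\mathcal F_W$ with $u_W\in U$. Below, $k$ runs over $W,\dots,W+n-1$. By (6) and (11),

$$
\begin{aligned}
n(G_{n,W}-\Delta)={}&\sum_k(Y_k-\Delta)+\sum_km_kg(u_k)-\sum_km_kg(u_{k+W+1})\\
&+\sum_ld_lR_l+(W+1)\big(\langle J\rangle-\bar\Phi\big)\sum_km_k ,
\end{aligned}\tag{12}
$$

where $R_l$ is the sum of those $m_k$ with $l-W\le k<l$. We bound the five terms in $L^q$.

*First term.* Write

$$
Y_k-\Delta=\sum_{j=0}^{k-W}\Big(\mathbb E[Y_k\mid\mathcal F_{k+1-j}]-\mathbb E[Y_k\mid\mathcal F_{k-j}]\Big)+\big(\mathbb E[Y_k\mid\mathcal F_W]-\Delta\big).
$$

For each fixed $j$, the summands are martingale differences in $k$. Their norms are at most $C\theta^j$, by Lemma 8. The final brackets have a bounded sum over $k$. The first term is therefore $O(\sqrt n)$.

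*Second term.* This is a martingale, of size $O(\sqrt n)$.

*Third term.* Write

$$
g(u_{k+W+1})=P^Wg(u_{k+1})+\sum_{j=1}^W\Big(P^{W-j}g(u_{k+j+1})-P^{W-j+1}g(u_{k+j})\Big).
$$

For each fixed $j$, the products of $m_k$ with the $j$th bracket are martingale differences in $k$, of norm at most $C\theta^{W-j}$. Also $|P^Wg|\le C\theta^W$. The third term is $O(\sqrt n+n\theta^W)$.

*Fourth term.* The variable $R_l$ is $\mathcal F_l$-measurable, and $\|R_l\|_{L^q}\le C\sqrt W$. So this term is a martingale with at most $n+W$ nonzero increments, and it is $O(\sqrt{nW})$.

*Fifth term.* By (11), $\|\bar\Phi-\langle J\rangle\|_{L^{2q}}\le C/\sqrt n$. Also $\|\sum_km_k\|_{L^{2q}}\le C\sqrt n$. This term is $O(W)$.

Dividing by $n$ and using $W\le n$ proves the bound in (c). For $W=\lceil(\log n)^2\rceil$ the fourth moments of the error are summable in $n$. Almost sure convergence follows from the Borel–Cantelli lemma. ∎

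*Proof of* **(d)**. Under the assumptions on $W$, only the fourth term of (12) contributes at order $\sqrt{nW}$ in $L^2$. Its second moment is $\sum_l\mathbb E[d_l^2R_l^2]$.

Let $j=\lceil\sqrt W\rceil$, and split $R_l=R_l'+R_l''$, where $R_l''$ contains the terms with $k\ge l-j$. Then $\|d_lR_l''\|_{L^2}=O(W^{1/4})$. The variable $R_l'$ is $\mathcal F_{l-j}$-measurable, and orthogonality of the $m_k$ gives

$$
\mathbb E(R_l')^2\le W s_*^2h_*^2/\sigma^2 .
$$

Unless $R_l'$ is an empty sum we have $l-j>W$, and then (10) gives $\mathbb E[d_l^2\mid\mathcal F_{l-j}]=\mathcal V+O(\theta^j)$. Hence

$$
\mathbb E[d_l^2R_l^2]\le\big(\mathcal V s_*^2h_*^2/\sigma^2+o(1)\big)W ,
$$

uniformly in $l$. Summing over at most $n+W$ indices proves (d). ∎

Thus the method has no error that persists as $n,W\to\infty$ with $W/n\to0$. Its leading sampling error is at most that of the time average of $J$ itself, in the noisiest state, multiplied by $s_*h_*\sqrt W/\sigma$.

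The excluded amplitudes also do not obstruct a sweep in $c$ at fixed $\sigma$. Suppose $r(c_0,\cdot)$ is constant on $[\sigma_1,\sigma_3]$, and let $\sigma_1<\sigma_2<\sigma_3$. For $c$ near $c_0$, Lemma 7 shows that every minimal set lies in some $U_i$ and that each $U_i$ contains exactly one. Hence $r(c,\sigma_1)=r(c,\sigma_2)$, and no amplitude in $[\sigma_1,\sigma_2)$ is excluded at such $c$. The excluded pairs $(c,\sigma)$ therefore lie in a relatively closed set whose sections at fixed $c$ are countable. By Fubini's theorem, for almost every $\sigma<\sigma_0$ the theorem applies at almost every $c\in I$.

One source of error remains if the goal is the noise-free gradient. By continuity of $F$, every weak limit of the stationary measures as $\sigma\to0$ is invariant under $S_1$. We do not prove that the gradients converge in this limit. It is not known whether the noise-free averages are differentiable in the chaotic range at all.

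## 5. Conclusion

For the modified K-S equation with arbitrarily weak noise at one boundary, causal LSS converges to the true derivative of long time averages. This holds for every $L$ and every $c$, at all small noise amplitudes outside a discrete set. In particular it holds in the convection dominated regime, where the original method failed. Boundary control keeps the tangent solution bounded without hyperbolicity, and the likelihood ratio term corrects exactly for the atypical statistics of shadow trajectories. Finiteness of the set of statistical states, their exponential mixing and their differentiability in $c$ are proved along the way.

The result has three limitations. The constants $N_0$ and $\sigma_0$ come from compactness and are not explicit. The error bound grows as $\sigma\to0$. The analysis concerns the PDE, and no computations are reported. Explicit dependence of $N_0$ on $L$, and the limit of vanishing noise, are natural subjects for further work.
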